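\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\diff}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Local averaging beyond first order:\\ minimax rates for every design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conditional distribution of a response given a covariate in $\R^d$ is estimated by a weighted empirical measure, under H\"older smoothness of any order $s>1$ and with no assumption on the design. First, one prior is shown to be least favorable, up to constants, at all points simultaneously. Hence, for every design and every target measure, the minimax integrated risk has the same order as the integral of the pointwise minimax risks. Second, when the target measure is the covariate distribution, the minimax $L_q$-risk is computed for $q\le2$. It has the order of the integral of a nearest neighbor radius raised to the power $qs$, and it is attained without knowing that distribution. This formula fails for every $q>2$. All bounds are non-asymptotic, have no logarithmic loss, and have constants that do not depend on the design. Vanishing densities, heavy tails and fractal designs are treated as illustrations.

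\medskip
\noindent\textbf{Primary} 62G08; \textbf{secondary} 62C20, 62G05\\
\noindent\textbf{Keywords:} Conditional distribution, covariate shift, minimax risk, nearest neighbor algorithm, Whitney extension
\end{abstract}

\section{Introduction}

Much of the appeal of nearest neighbor methods is that they adjust to the design. They are consistent for every covariate distribution \cite{stone77}, they adapt to its intrinsic dimension \cite{kpotufe}, and they remain rate-optimal under many forms of covariate shift \cite{km,zam}. These rate guarantees concern smoothness at most one, where the difficulty of estimation at a point is governed by the masses of the balls around it. The classical theory for higher smoothness \cite{stone82} assumes a density bounded away from zero.

The same division appears in the work of Portier \cite{portier}. Given observations $(X_1,Y_1),\dots,(X_n,Y_n)$, he estimates the conditional distribution $\mu_x$ of $Y$ given $X=x$ by the empirical measure of the responses of the $k$ nearest neighbors ($k$-NN) of $x$. The error is evaluated uniformly over a class $\G$ of test functions. His second-order bias bound requires a positive Lipschitz density, and his uniform bound requires a density bounded above and below on a regular support. He asks what becomes of the rates in regions of low density, and suggests looking at the $L_2$-risk. The general question is the following: \emph{for an arbitrary design and an arbitrary order of smoothness, what is the best possible accuracy, and which weights achieve it?}

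Let $\F$ be the unit ball of the H\"older space of order $s>1$ on $\R^d$, and suppose that $z\mapsto\mu_z(g)$ belongs to $\F$ for each $g\in\G$. We study the signed measure
\[
\hat\mu_{n,x}=\sum_{i=1}^n w_i(x)\,\delta_{Y_i},
\]
where $w(x)\in\R^n$ is the minimizer of
\begin{equation}\label{weights}
w\mapsto \sum_{i=1}^n w_i^2+\sup_{f\in\F}\Big|f(x)-\sum_{i=1}^n w_if(X_i)\Big|^2 .
\end{equation}
The $k$-NN weights are one candidate in this minimization. Such weights go back to Sacks and Ylvisaker \cite{sy}; see \cite{ak}, and \cite{al} for the weighted nearest neighbor rule obtained in the Lipschitz case. Since Donoho \cite{donoho}, their error at one point has been described by the modulus
\begin{equation}\label{modulus}
\omega_\nu(x)=\sup\Big\{f(x):\ f\in\F,\ \int f^2\diff\nu\le1\Big\}.
\end{equation}
Here the \emph{design measure} $\nu$ is $\sum_i\delta_{X_i}$ for a fixed design, and $nP$ for a sample from $P$. That theory does not say whether one function can be hard to estimate at many points at once. Nor does it say how large $\omega_\nu$ is. Our two main results settle these points.

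\begin{itemize}
\item[(i)] \textit{Minimax risk under an arbitrary target measure.} For every design, there is a prior under which every estimator errs by at least $c\,\omega_\nu(x)$ with probability at least $1/4$, at each $x\in\R^d$. It follows that the minimax risk in $L_2(Q)$ has the order of $\int\omega_\nu^2\diff Q$ for \emph{every} probability measure $Q$. Given the covariates, $\hat\mu_{n,x}$ is minimax up to a constant for all $Q$ and all $L_q$ losses at once.

\item[(ii)] \textit{Explicit rates under the covariate distribution.} Let $h_n(x)$ be the radius $h$ at which $nh^{2s}P(B(x,h))$ crosses one. For every $P$ and every $q\le2$, the minimax risk in $L_q(P)$ has the order of $\int h_n^{qs}\diff P$. It is attained by $\hat\mu_{n,x}$, which does not use $P$. Thus ball masses determine the integrated risk for every $s$, although they do not determine the pointwise risk when $s>1$. The restriction $q\le2$ is sharp.
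\end{itemize}

To our knowledge, earlier results for $s>1$ concern the worst case over designs or special families of designs. These include bounded supports \cite{gkkw}, moment conditions \cite{kkw}, regularly varying densities on the line \cite{gaiffas} and manifolds \cite{bl}. Results that follow the individual design through ball masses, such as \cite{pmw,shz,zam}, assume $s\le1$. For arbitrary designs, the closest works are \cite{pwx} and \cite{jn}. The first gives sharp rates when the parameter set is an ellipsoid, which a H\"older ball is not. The second shows, for Gaussian noise and a family of convex sets that includes symmetric polytopes, that linear estimators are optimal up to a logarithmic factor. In approximation theory, the decay exponents of Kolmogorov widths under general measures are studied in \cite{kn}.

\textbf{Outline.} Section \ref{sec:back} fixes the notation. Results (i) and (ii) are stated and discussed in Sections \ref{sec:target} and \ref{sec:explicit}, and proved in Section \ref{sec:proofs}. The proofs of three lemmas and of Proposition \ref{prop:quant} are in the Appendix.

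\section{Mathematical background and notation}\label{sec:back}

\subsection{Probabilistic framework}

\begin{itemize}
\item[(A)] The family $(\mu_z)_{z\in\R^d}$ is a Markov kernel from $\R^d$ to a measurable space $(S,\mathcal S)$. Given $X_1,\dots,X_n$, the responses are independent and $Y_i$ has law $\mu_{X_i}$. The covariates are either deterministic (\emph{fixed design}) or independent with common law $P$ (\emph{random design}).
\end{itemize}
We write $\hat\nu=\sum_i\delta_{X_i}$. The design measure is $\nu=\hat\nu$ in the first case and $\nu=nP$ in the second. The Euclidean norm is $|\cdot|$, and $B(x,r)$ is the closed ball. The positive constants $c$ and $C$ may change from line to line. They depend only on $d$ and $s$, and on $q$ when it is present.

\subsection{H\"older functions and Taylor polynomials}

Fix $s>1$ and let $\ell=\lceil s\rceil-1$. For $f\in C^\ell(\R^d)$, set
\[
[f]=\max_{|\alpha|=\ell}\ \sup_{x\ne y}\frac{|\partial^\alpha f(x)-\partial^\alpha f(y)|}{|x-y|^{s-\ell}} .
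\]
Let $\mathcal E$ be the space of bounded $f$ with $[f]<\infty$, and let $\F=\{f\in\mathcal E:\|f\|_\infty\le1,\ [f]\le1\}$. A bound $[f]\le L$ reduces to this case on replacing $X$ by $L^{1/s}X$. Since the design is arbitrary, nothing is lost.

Let $\mathcal P$ be the space of polynomials of degree at most $\ell$, and let $D$ be its dimension. The Taylor polynomial of $f$ at $x$ is $J_xf\in\mathcal P$. We equip $\mathcal P$ with the Euclidean norms
\[
|p|_{x,r}=\Big(\sum_{|\alpha|\le\ell}\big(r^{|\alpha|-s}\,\partial^\alpha p(x)\big)^2\Big)^{1/2}.
\]
They increase when the scale $r$ decreases:
\begin{equation}\label{scale}
(r/r')^{s-\ell}\,|p|_{x,r}\le|p|_{x,r'}\le(r/r')^{s}\,|p|_{x,r}\qquad(0<r'\le r).
\end{equation}
Fix a smooth $\theta:\R^d\to[0,1]$ equal to one on $B(0,1)$ and supported in $B(0,2)$. Put $\theta_{y,r}(z)=\theta((z-y)/r)$.

\begin{lemma}\label{lem:jets}
There is $K=K(d,s)\ge1$ such that, for all $f\in C^\ell(\R^d)$ with $[f]<\infty$, all $x,y\in\R^d$ and all $r\in(0,1]$:
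\begin{itemize}
\item[(a)] $|f(x)-J_yf(x)|\le K[f]\,|x-y|^s$ and $|J_xf|_{x,1}\le K\max(\|f\|_\infty,[f])$;
\item[(b)] $|J_yf|_{y,r}\le K(|J_xf|_{x,r}+[f])$ whenever $|x-y|\le4r$;
\item[(c)] $\|\theta_{y,r}f\|_\infty+[\theta_{y,r}f]\le K(|J_yf|_{y,r}+[f])$.
\end{itemize}
\end{lemma}

By (a), the functions of $\F$ are uniformly Lipschitz. So $\omega_\nu$ is continuous, and $\omega_\nu\le1$. The next lemma is the usual dual description of the modulus \cite{donoho}. For $w\in L_2(\nu)$, let
\[
\beta_x(w)=\sup_{f\in\F}\Big|f(x)-\int wf\diff\nu\Big| .
\]

\begin{lemma}\label{lem:dual}
For every finite Borel measure $\nu$, one has $\omega_\nu(x)=\min_w\{\|w\|_{L_2(\nu)}+\beta_x(w)\}$. The function $w\mapsto\|w\|_{L_2(\nu)}^2+\beta_x(w)^2$ has a unique minimizer $w_x$, which is continuous in $x$, and its minimum is at most $\omega_\nu(x)^2$. Likewise, \eqref{weights} has a unique minimizer and its minimum is at most $\omega_{\hat\nu}(x)^2$. Both this minimizer and $\omega_{\hat\nu}(x)$ are continuous in $(x,X_1,\dots,X_n)$.
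\end{lemma}

\subsection{VC classes and minimax risks}

\begin{itemize}
\item[(B)] The class $\G$ consists of functions from $S$ to $[0,1]$ and is pointwise measurable. For some $v,A\ge1$, its covering numbers satisfy $\mathcal N(\G,L_2(m),\epsilon)\le(A/\epsilon)^v$ for all $\epsilon\in(0,1)$ and all probability measures $m$. There are $g_0\in\G$ and $y_0,y_1\in S$ with $g_0(y_0)=0$ and $g_0(y_1)=1$.
\end{itemize}
Indicators of half-lines give the conditional distribution function. A single function gives bounded regression. Put $\Gamma=\sqrt{v\log(eA)}$. For independent random signs $\eta_i$, points $z_i\in S$ and $a\in\R^n$, Dudley's bound \cite[Section 2.2]{vw}, applied with $m=\sum_ia_i^2\delta_{z_i}/|a|^2$, gives
\begin{equation}\label{dudley}
\E\sup_{g\in\G}\Big|\sum_i\eta_ia_ig(z_i)\Big|^2\le C\Gamma^2|a|^2 .
\end{equation}
The model $\mathcal M$ is the set of kernels such that $z\mapsto\mu_z(g)$ lies in $\F$ for all $g\in\G$. Write $\|\cdot\|_\G$ for the supremum over $\G$. For a probability measure $Q$ on $\R^d$, the minimax risk is
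\[
R_q(Q)=\inf_{\tilde\mu}\ \sup_{\mu\in\mathcal M}\ \E_\mu\int\|\tilde\mu_x-\mu_x\|_\G^q\,Q(\mathrm dx).
\]
The infimum is over all estimators that are jointly measurable in $x$ and the data. They may depend on $\nu$, $Q$ and $q$.

\section{Minimax risk under an arbitrary target measure}\label{sec:target}

\subsection{Statement of the result}

The central result is deterministic. It provides perturbations that can be switched on independently, that are individually undetectable, and that realize the modulus everywhere.

\begin{theorem}\label{thm:family}
For every finite Borel measure $\nu$ on $\R^d$, there is a countable family $(\varphi_j)$ in $\mathcal E$, with locally finite supports, such that:
\begin{itemize}
\item[(a)] $\sum_j\epsilon_j\varphi_j\in\F$ for every choice of signs $\epsilon_j$;
\item[(b)] $\int\varphi_j^2\diff\nu\le1$ for every $j$;
\item[(c)] $\max_j|\varphi_j(x)|\ge c\,\omega_\nu(x)$ for every $x\in\R^d$, where $c=c(d,s)>0$.
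\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:minimax}
Suppose that (A) and (B) hold, and let $\nu$ be the design measure.
\begin{itemize}
\item[(a)] There is a prior $\Pi$ on $\mathcal M$ such that, for every estimator $\tilde\mu$ and every $x\in\R^d$,
\[
\int\mathbb P_\mu\big(\|\tilde\mu_x-\mu_x\|_\G\ge c\,\omega_\nu(x)\big)\,\Pi(\mathrm d\mu)\ge1/4 .
\]
\item[(b)] Under a fixed design, for all $\mu\in\mathcal M$, $x\in\R^d$ and $\delta\in(0,1)$, with probability at least $1-\delta$,
\[
\|\hat\mu_{n,x}-\mu_x\|_\G\le C\,\omega_\nu(x)\big(\Gamma+\sqrt{\log(1/\delta)}\big).
\]
\item[(c)] For every probability measure $Q$,
\[
c\int\omega_\nu^q\diff Q\ \le\ R_q(Q)\ \le\ C\,\Gamma^q\int\omega_\nu^q\diff Q .
\]
The lower bound holds for all $q>0$. Under a fixed design, the upper bound holds for all $q>0$ and is attained by $\hat\mu_{n,x}$. Under a random design, it holds for $q\le2$.
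\end{itemize}
\end{theorem}

\subsection{Discussion and remarks}

\textbf{Ball masses do not determine the modulus.} Let $d=1$ and $t\in(0,1]$. The laws $P=\delta_t$ and $P'=(\delta_t+\delta_{-t})/2$ give the same mass to each ball centered at $0$. The function $c(t-z)\theta(z)$ shows that $\omega_{nP}(0)\ge ct$. Comparing $f(0)$ with $(f(t)+f(-t))/2$ shows that $\omega_{nP'}(0)\le Ct^{s\wedge2}+n^{-1/2}$. In the first case the hardest perturbation has height of order $t$ and is spread over a region of size one. A bump that avoids the design by being narrow only reaches height $t^s$.

\textbf{Sketch of the proof.} As this example shows, the hardest perturbation at $x$ may be much wider than its height suggests. Those of different points may overlap at many scales, and then they cannot be added within $\F$. We therefore look at whole Taylor polynomials. As the scale decreases, the number of directions of $\mathcal P$ in which the data leave a large uncertainty can only increase, and it cannot exceed $D$. Each point thus has $D$ critical scales, and we place perturbations only at those. Stopping according to the shape of a convex set of admissible Taylor polynomials is an idea from Fefferman's work on Whitney's extension problem \cite{fefferman}; see also \cite{cfik}. No result from that theory is needed in the proof.

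\textbf{Inference and regression.} The bound in (b) depends on the covariates only. It gives a confidence band for $g\mapsto\mu_x(g)$ that includes the bias and is valid for every design. By (a), a band of half-width smaller than $c\,\omega_\nu(x)$ cannot have uniform coverage above $3/4$. The proofs of Theorems \ref{thm:minimax} and \ref{thm:explicit} also apply to the model $Y=f(X)+\xi$, with $f\in\F$ and $\xi$ standard Gaussian.

\textbf{What is not covered.} Under a random design, the estimator used for the upper bound in (c) depends on $P$. The estimator $\hat\mu_{n,x}$ does not, and it is minimax conditionally on the covariates. We show next that it is also minimax unconditionally when $Q=P$, but we do not claim this for general $Q$. The loss $\sup_x\|\cdot\|_\G$ is not treated, and the dependence of the constants on $d$, $s$ and $\G$ is not optimized.

\section{Explicit rates under the covariate distribution}\label{sec:explicit}

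\subsection{Statement of the result}

In this section the design is random, and $P$ is any probability measure on $\R^d$. Define
\[
h_n(x)=\sup\big\{r\in(0,1]:\ n\,r^{2s}P(B(x,r))\le1\big\}.
\]
This is the population $k$-NN radius at $x$, with $k$ chosen so that $k^{-1/2}$ matches the radius raised to the power $s$.

\begin{theorem}\label{thm:explicit}
Suppose that (A) and (B) hold. For every $P$, every $n\ge1$ and every $q\in(0,2]$,
\[
c\int h_n^{qs}\diff P\ \le\ R_q(P)\ \le\ \sup_{\mu\in\mathcal M}\E_\mu\int\|\hat\mu_{n,x}-\mu_x\|_\G^q\,P(\mathrm dx)\ \le\ C\,\Gamma^q\int h_n^{qs}\diff P .
\]
Moreover, $\omega_{nP}(x)\ge c\,h_n(x)^s$ for every $x$, and
\begin{equation}\label{relative}
\int\frac{\sup_{\mu\in\mathcal M}\E_\mu\|\hat\mu_{n,x}-\mu_x\|_\G^2}{h_n(x)^{2s}}\,P(\mathrm dx)\le C\,\Gamma^2 .
\end{equation}
\end{theorem}

By Theorem \ref{thm:minimax}(a), no estimator has worst-case squared error below $c\,h_n(x)^{2s}$ at any point $x$. By \eqref{relative}, that of $\hat\mu_{n,x}$ is at most $t\,h_n(x)^{2s}$ outside a set of $P$-measure $C\Gamma^2/t$.

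For $q=2$, the rate is the value of a quantization problem.

\begin{proposition}\label{prop:quant}
Let
\[
\Phi_n=\inf_Z\Big\{\frac{\#Z}{n}+\int\big(1\wedge\dist(x,Z)\big)^{2s}P(\mathrm dx)\Big\},
\]
where $Z$ ranges over the finite subsets of $\R^d$. Then $c\,\Phi_n\le\int h_n^{2s}\diff P\le C\,\Phi_n$.
\end{proposition}

\subsection{Discussion and remarks}

\textbf{Sketch of the proof.} We choose centers greedily, in increasing order of $h_n$, and attach each point $x$ to a center within distance $4h_n(x)$. A cell may spread over many scales, but one Taylor polynomial serves the whole cell. The unknown coefficients then cost $D/n$ per cell, whatever the arrangement of its points, because leverages sum to at most $D$. The greedy choice follows the facility location algorithm of Mettu and Plaxton \cite{mp}, and Proposition \ref{prop:quant} is an analogue of an estimate in \cite{bcis}. The use of leverages together with exchangeability is due to Forster and Warmuth \cite{fw}.

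\textbf{The threshold $q=2$ is sharp.} Let $d=1$, $n\ge2$, $t=n^{-1/(2s)}$, $m=1/(nt^2)$ and $P=(1-m)\delta_0+m\delta_t$. Then $h_n=t$ at both atoms, so $\int h_n^{qs}\diff P=t^{s(q-2)}/n$. The function $cz\theta(z)$ gives $\omega_{nP}(t)\ge ct$. By Theorem \ref{thm:minimax}, $R_q(P)\ge c\,mt^q=c\,t^{q-2}/n$. The ratio of these two quantities is $c\,t^{-(s-1)(q-2)}$, which tends to infinity for every $q>2$.

\textbf{Local linear nearest neighbors.} The local linear $k$-NN estimator considered in \cite{portier} cannot replace $\hat\mu_{n,x}$. Fix $2\le k\le n/2$ and $T\ge2$, and let $P$ be uniform on $\{2^{-j}:1\le j\le N\}$. Let $X_0\sim P$ be the query point. As $N\to\infty$, with probability tending to one, any two of $X_0,\dots,X_n$ differ by a factor of at least $T$. With limiting probability above $1/2$, at least $k$ sample points lie below $X_0$, and then the $k$ nearest neighbors lie in $(0,X_0/T]$. Any weights on them with $\sum_iw_iX_i=X_0$ satisfy $\sum_iw_i^2\ge T^2/k$. The integrated variance is therefore unbounded over designs on $[0,1]$. For all these designs, $\Phi_n\le Cn^{-2s/(2s+1)}$.

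\subsection{Applications}

Here $q=2$. Write $e_m=\inf_{\#Z\le m}\int\dist(x,Z)^{2s}P(\mathrm dx)$ for the quantization error of order $2s$.

\textbf{Low density regions.} The next result answers the question raised in \cite{portier}. The density may vanish and need not be continuous, and $P$ may have a singular part.

\begin{corollary}
Suppose that $\int|x|^{2s+\epsilon}P(\mathrm dx)<\infty$ for some $\epsilon>0$. Let $p$ be the density of the absolutely continuous part of $P$, and let $I=\int p^{d/(2s+d)}\diff x$. Then
\[
c\,I\le\liminf_{n}n^{\frac{2s}{2s+d}}R_2(P)\le\limsup_{n}n^{\frac{2s}{2s+d}}R_2(P)\le C\,\Gamma^2I .
\]
\end{corollary}

\begin{proof}
Let $V_d$ be the volume of the unit ball. By Lebesgue's differentiation theorem, $nV_d\,p(x)h_n(x)^{2s+d}\to1$ for almost every $x$ with $p(x)>0$. Fatou's lemma gives the lower bound. Under the moment condition, Zador's theorem \cite[Theorem 6.2]{gl} states that $m^{2s/d}e_m$ converges to $C_{d,s}I^{(2s+d)/d}$. Apply Proposition \ref{prop:quant} with $m=\lceil an^{d/(2s+d)}\rceil$ points, and let $a\downarrow I$.
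\end{proof}

\textbf{Heavy tails.} Let $P$ have a density $p$ comparable to $(1+|x|)^{-d-\alpha}$, with $\alpha>0$. Then $h_n(x)$ is comparable to $1\wedge(np(x))^{-1/(2s+d)}$. Integrating, $R_2(P)$ has order
\[
n^{-\frac{2s}{2s+d}}\ \ \text{if }\alpha>2s,\qquad n^{-\frac{2s}{2s+d}}\log n\ \ \text{if }\alpha=2s,\qquad n^{-\frac{\alpha}{\alpha+d}}\ \ \text{if }\alpha<2s .
\]
The threshold $2s$ is the one found in \cite{kkw} for the worst case under a moment condition.

\textbf{Fractal designs.} Let $P$ be self-similar and strongly separated, with contraction ratios $\lambda_i$ and weights $\pi_i$. Then $e_m$ has order $m^{-2s/\kappa}$, where $\kappa$ solves $\sum_i(\pi_i\lambda_i^{2s})^{\kappa/(\kappa+2s)}=1$ \cite[Section 14]{gl}. Hence $R_2(P)$ has order $n^{-2s/(2s+\kappa)}$. In general, the effective dimension $\kappa$ depends on the smoothness.

\section{Proofs of the main results}\label{sec:proofs}

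\subsection{Proof of Theorem \ref{thm:family}}

On $\mathcal E$, use the norm
\[
\|f\|=\max\big(\|f\|_\infty,\ [f],\ \|f\|_{L_2(\nu)}\big),
\]
so that $\omega_\nu(x)=\sup\{f(x):\|f\|\le1\}$. With $K$ from Lemma \ref{lem:jets}, set $M_k=(16K)^{D+1-k}$ for $1\le k\le D+1$.

\textbf{Step (i): the critical scales.} For $1\le k\le D$ and $r\in(0,1]$, define
\[
b_k(x,r)=\sup_{\substack{W\subset\mathcal E\\ \dim W=k}}\ \inf_{e\in W\setminus\{0\}}\frac{|J_xe|_{x,r}}{\|e\|},
\]
where $W$ ranges over linear subspaces. By \eqref{scale},
\begin{equation}\label{bscale}
(r/r')^{s-\ell}\,b_k(x,r)\le b_k(x,r')\le(r/r')^s\,b_k(x,r)\qquad(r'\le r).
\end{equation}
Lemma \ref{lem:jets}(a) gives $b_k(x,1)\le K<M_k$. Lemma \ref{lem:jets}(c), applied to the space $\{\theta_{x,1}p:p\in\mathcal P\}$, gives
\[
b_k(x,1)\ge K^{-1}\big(1+\nu(\R^d)^{1/2}\big)^{-1}.
\]
So $r\mapsto b_k(x,r)$ is continuous and strictly decreasing, and there is a unique $r_k(x)\in(0,1)$ such that
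\[
b_k(x,r_k(x))=M_k .
\]
By \eqref{bscale}, we also have $\inf_xr_k(x)>0$.

For each $k$ and $y$, write $r=r_k(y)$. Choose a $k$-dimensional space $W_{k,y}$ on which $\|e\|\le(2/M_k)|J_ye|_{y,r}$. Let $|x-y|\le4r$ and $e\in W_{k,y}$. Lemma \ref{lem:jets}(b) gives
\[
|J_ye|_{y,r}\le K|J_xe|_{x,r}+(2K/M_k)\,|J_ye|_{y,r}.
\]
Since $2K/M_k\le1/2$ and $M_k=16KM_{k+1}$, we obtain
\begin{equation}\label{transfer}
|J_ye|_{y,r}\le2K\,|J_xe|_{x,r}\qquad\text{and}\qquad 4M_{k+1}\|e\|\le|J_xe|_{x,r}.
\end{equation}
In particular, $b_k(x,r)\ge1$. With $\gamma=M_1^{-1/(s-\ell)}$, it follows from \eqref{bscale} that $b_k(x,\gamma r)\ge M_1\ge M_k$. Therefore
\begin{equation}\label{slow}
r_k(x)\ge\gamma\,r_k(y)\qquad\text{whenever }|x-y|\le4r_k(y).
\end{equation}

\textbf{Step (ii): the family.} Fix $k$, and apply Vitali's covering lemma to the balls $B(x,r_k(x)/5)$, $x\in\R^d$. It provides a countable set $Z_k$ of centers whose balls are disjoint, such that each of the original balls meets a selected ball of at least half its radius. Thus, for each $x$, there is $y\in Z_k$ with
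\begin{equation}\label{cover}
r_k(y)\ge r_k(x)/2\qquad\text{and}\qquad|x-y|\le r_k(y).
\end{equation}
The set $Z_k$ is locally finite, because the radii are bounded below.

Let $y\in Z_k$ and $r=r_k(y)$. The map $J_y$ is injective on $W_{k,y}$. Choose a basis $e_1,\dots,e_k$ of $W_{k,y}$ whose Taylor polynomials at $y$ are orthonormal for $|\cdot|_{y,r}$, and put
\[
\varphi_{k,y,i}=\theta_{y,r}\,e_i\qquad(1\le i\le k).
\]
We have $\|e_i\|\le2/M_k\le1$. By Lemma \ref{lem:jets}(c), each of these functions satisfies $\|\varphi\|_\infty+[\varphi]\le2K$. Also $\|\varphi\|_{L_2(\nu)}\le1$, since $0\le\theta\le1$.

We now bound the overlap of the supports. Fix $z$ and $k$, and consider the centers $y\in Z_k$ with $z\in B(y,2r_k(y))$. Let $R$ be the largest of their radii, attained at $y^*$. Each of these centers is within distance $4R$ of $y^*$, so its radius is at least $\gamma R$ by \eqref{slow}. The disjoint balls $B(y,r_k(y)/5)$ lie in $B(z,3R)$, so there are at most $(15/\gamma)^d$ of them.

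Each point therefore belongs to at most $N=D^2(15/\gamma)^d$ of the supports. In a signed sum of the $\varphi_{k,y,i}$, at most $N$ terms contribute to a value, and at most $2N$ contribute to an increment of a derivative. The sum thus has supremum norm and seminorm $[\,\cdot\,]$ at most $4KN$. After division by $4KN$, the family satisfies (a) and (b).

\textbf{Step (iii): the family realizes the modulus.} Fix $x$, and let $m=\max_{k,y,i}|\varphi_{k,y,i}(x)|$. Let $\|f\|\le1$. It remains to prove that $|f(x)|\le Cm$.

We construct $u_1,\dots,u_D\in\mathcal E$ and constants $H_k=H_k(d,s)$ such that
\begin{equation}\label{induct}
\|u_k\|\le H_k,\qquad|J_xu_k|_{x,r_k(x)}\le H_k,\qquad|f(x)-u_k(x)|\le H_k\,m .
\end{equation}
For $k=1$, take $u_1=f$ and $H_1=M_1$. This works because $b_1(x,r_1(x))=M_1$ is the operator norm of $J_x$ for the norm $|\cdot|_{x,r_1(x)}$.

Suppose that $u=u_k$ satisfies \eqref{induct}. Choose $y\in Z_k$ as in \eqref{cover}, and write $r=r_k(y)$, $W=W_{k,y}$ and $H=2^sH_k$. By \eqref{scale}, both $\|u\|$ and $|J_xu|_{x,r}$ are at most $H$. Since $\theta_{y,r}(x)=1$, the basis of $W$ satisfies $|e_i(x)|\le m$. Expanding in that basis and using \eqref{transfer}, we get
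\begin{equation}\label{value}
|e(x)|\le2K\sqrt D\,|J_xe|_{x,r}\,m\qquad\text{and}\qquad\|e\|\le|J_xe|_{x,r}\qquad(e\in W).
\end{equation}

Assume first that $k<D$, and let $r'=r_{k+1}(x)$. If $r'\ge r$, then $u_{k+1}=u$ satisfies \eqref{induct} with $H_{k+1}=H$. If $r'<r$, let
\[
t=\min_{e\in W}|J_x(u-e)|_{x,r'} .
\]
We claim that $t\le4HM_{k+1}$. Suppose not. Then $u\notin W$, so $W+\R u$ has dimension $k+1$. Take $e'=e+\lambda u$ with $e\in W$, and put $a=|J_xe'|_{x,r'}$. By the definition of $t$, we have $|\lambda|t\le a$, and so
\[
H|\lambda|\le\frac{a}{4M_{k+1}}\le\frac a4 .
\]
Since $|\cdot|_{x,r}\le|\cdot|_{x,r'}$, it follows that $|J_xe|_{x,r}\le a+H|\lambda|\le5a/4$. By \eqref{transfer},
\[
\|e'\|\le\|e\|+H|\lambda|\le\frac{5a}{16M_{k+1}}+\frac{a}{4M_{k+1}}=\frac{9a}{16M_{k+1}} .
\]
This gives $b_{k+1}(x,r')\ge16M_{k+1}/9$, which contradicts the definition of $r'$. The claim is proved.

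Let $e\in W$ attain the minimum $t$. Then $|J_xe|_{x,r}\le H+t\le5HM_{k+1}$. By \eqref{value}, the function $u_{k+1}=u-e$ satisfies \eqref{induct} with a constant $H_{k+1}$ that depends only on $d$ and $s$.

Finally, let $k=D$. By \eqref{transfer}, $J_x$ is injective on $W$, so it maps $W$ onto $\mathcal P$. Choose $e\in W$ with $J_xe=J_xu$. Then $u(x)=e(x)$, and \eqref{value} gives $|u(x)|\le2K\sqrt D\,Hm$. Together with \eqref{induct}, this yields $|f(x)|\le Cm$, which proves (c). \qed

\subsection{Proof of Theorem \ref{thm:minimax}}

\textbf{Step (i): the prior.} Take the family of Theorem \ref{thm:family}. For independent uniform signs $\epsilon_j$, set
\[
f_\epsilon=\tfrac18\sum_j\epsilon_j\varphi_j,\qquad\mu^\epsilon_z=\big(\tfrac12+f_\epsilon(z)\big)\delta_{y_1}+\big(\tfrac12-f_\epsilon(z)\big)\delta_{y_0}.
\]
For $g\in\G$, the function $z\mapsto\mu_z^\epsilon(g)$ takes values in $[0,1]$. It equals a constant plus $(g(y_1)-g(y_0))f_\epsilon$. So $\mu^\epsilon\in\mathcal M$. Let $\Pi$ be the law of $\mu^\epsilon$.

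Fix $x$, choose $j$ to maximize $|\varphi_j(x)|$, and condition on all the signs except $\epsilon_j$. The two remaining kernels have Bernoulli parameters in $[3/8,5/8]$ that differ by $\varphi_j/4$. Recall that the Kullback divergence of a Bernoulli law of parameter $a$ from one of parameter $a'$ is at most $(a-a')^2/(a'(1-a'))$. Under either design, the divergence between the two laws of the data is therefore at most
\[
\frac{64}{15}\int\frac{\varphi_j^2}{16}\diff\nu\le\frac4{15}.
\]
By Pinsker's inequality, their total variation distance is less than $1/2$.

The two values of $\mu_x^\epsilon(g_0)$ differ by $|\varphi_j(x)|/4$. Hence the two probabilities that $|\tilde\mu_x(g_0)-\mu^\epsilon_x(g_0)|\ge|\varphi_j(x)|/8$ add up to at least $1/2$. Averaging over the signs and using Theorem \ref{thm:family}(c) proves (a). Since $\Pi$ does not depend on $x$, Fubini's theorem gives the lower bound in (c).

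\textbf{Step (ii): fixed design.} Write $w=w(x)$. For $g\in\G$,
\[
(\hat\mu_{n,x}-\mu_x)(g)=\sum_iw_i\big(g(Y_i)-\mu_{X_i}(g)\big)+\Big(\sum_iw_i\,\mu_{X_i}(g)-\mu_x(g)\Big).
\]
By Lemma \ref{lem:dual}, the second term is at most $\omega_\nu(x)$ in absolute value, and $|w|\le\omega_\nu(x)$. Let $\Delta$ be the supremum over $\G$ of the absolute value of the first term. Symmetrization and \eqref{dudley} give $\E\Delta\le C\Gamma|w|$. Changing $Y_i$ changes $\Delta$ by at most $|w_i|$. By McDiarmid's inequality,
\[
\Delta\le\E\Delta+|w|\sqrt{\log(1/\delta)/2}
\]
with probability at least $1-\delta$. This proves (b). Integrating the tail gives
\begin{equation}\label{moment}
\E_\mu\|\hat\mu_{n,x}-\mu_x\|_\G^q\le C\,\Gamma^q\,\omega_{\hat\nu}(x)^q ,
\end{equation}
and the upper bound in (c) follows.

\textbf{Step (iii): random design.} Let $w_x\in L_2(nP)$ be given by Lemma \ref{lem:dual}. As it is continuous in $x$, it has a jointly measurable version. Put $\tilde\mu_x=\sum_iw_x(X_i)\delta_{Y_i}$. The mean of $\tilde\mu_x(g)$ is $\int w_x(z)\mu_z(g)\,\nu(\mathrm dz)$, which is within $\beta_x(w_x)\le\omega_\nu(x)$ of $\mu_x(g)$. By symmetrization and \eqref{dudley},
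\[
\E\|\tilde\mu_x-\E\tilde\mu_x\|_\G^2\le C\Gamma^2\,\E\sum_iw_x(X_i)^2=C\Gamma^2\|w_x\|_{L_2(\nu)}^2\le C\Gamma^2\omega_\nu(x)^2 .
\]
Jensen's inequality extends the bound to $q\le2$. \qed

\subsection{Proof of Theorem \ref{thm:explicit}}

Write $h=h_n$, $\rho=h^s$ and $U=\{x:h(x)<1\}$.

\textbf{Step (i): a partition adapted to the design.}

\begin{lemma}\label{lem:centers}
The function $h$ is $1$-Lipschitz and $h\ge n^{-1/(2s)}$. There are finitely many points $z_j\in U$ and a Borel partition $(V_j)$ of $U$ such that, with $B_j=B(z_j,h(z_j))$:
\begin{itemize}
\item[(a)] the balls $B_j$ are disjoint, and $n\rho(z_j)^2P(B_j)\ge1$;
\item[(b)] $h\ge h(z_j)/2$ on $V_j\cup B_j$;
\item[(c)] $|z-z_j|\le4h(z)$ for all $z\in V_j$.
\end{itemize}
\end{lemma}

For $q\in[0,2]$, properties (a) and (b) imply
\begin{equation}\label{packing}
\frac1n\sum_j\rho(z_j)^{q-2}\le\sum_j\rho(z_j)^qP(B_j)\le4^s\int\rho^q\diff P .
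\end{equation}

\textbf{Step (ii): bounding the empirical modulus.} We show that, for $q\in[0,2]$,
\begin{equation}\label{key}
\E\int\omega_{\hat\nu}^2\,\rho^{q-2}\diff P\le C\int\rho^q\diff P .
\end{equation}
Outside $U$ we have $\omega_{\hat\nu}\le1=\rho$, so only the cells $V_j$ need attention. Fix $j$, and let $X_0\sim P$ be independent of the sample. For $0\le i\le n$, put
\[
\psi_i=\rho(X_i)^{q-2}\,\mathbf 1_{V_j}(X_i),\qquad\xi_i=\rho(X_i)^q\,\mathbf 1_{V_j}(X_i),\qquad T=\rho(z_j)^{q-2}+\sum_{i=0}^n\xi_i .
\]
Since $q\le2$, Lemma \ref{lem:centers}(b) gives $\psi_i\le4^s\rho(z_j)^{q-2}$.

Consider the orthogonal projection of $\R^{n+1}$ onto the subspace $\{(\sqrt{\psi_i}\,p(X_i))_{i}:p\in\mathcal P\}$, and let $\Lambda_0,\dots,\Lambda_n$ be its diagonal entries. Their sum is at most $D$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{leverage}
\psi_0\,p(X_0)^2\le\Lambda_0\sum_{i=0}^n\psi_i\,p(X_i)^2\qquad(p\in\mathcal P).
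\end{equation}
Let $f\in\F$ satisfy $\sum_{i=1}^nf(X_i)^2\le1$, and let $p=J_{z_j}f$. Since $|f(X_0)|\le1$, we have $\sum_{i=0}^nf(X_i)^2\le2$. By Lemmas \ref{lem:jets}(a) and \ref{lem:centers}(c), we have $\psi_i\,(f-p)(X_i)^2\le C\xi_i$. Therefore $\sum_{i=0}^n\psi_i\,p(X_i)^2\le CT$, and \eqref{leverage} gives $\psi_0f(X_0)^2\le C(\Lambda_0T+\xi_0)$. Taking the supremum over $f$,
\[
\psi_0\,\omega_{\hat\nu}(X_0)^2\le C(\Lambda_0T+\xi_0).
\]
The variable $T$ is symmetric in $X_0,\dots,X_n$, and permuting these points permutes the $\Lambda_i$. Hence
\[
\E[\Lambda_0T]=\frac1{n+1}\,\E\Big[T\sum_{i=0}^n\Lambda_i\Big]\le D\Big(\frac{\rho(z_j)^{q-2}}{n+1}+\int_{V_j}\rho^q\diff P\Big).
\]
Also $\E\xi_0=\int_{V_j}\rho^q\diff P$. Summing over $j$ and using \eqref{packing} proves \eqref{key}.

\textbf{Step (iii): end of the proof.} Apply \eqref{moment} conditionally on the covariates. Then \eqref{key} with $q=0$ gives \eqref{relative}. For $q\in(0,2]$, H\"older's inequality and \eqref{key} give
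\[
\E\int\omega_{\hat\nu}^q\diff P\le\Big(\E\int\omega_{\hat\nu}^2\,\rho^{q-2}\diff P\Big)^{q/2}\Big(\int\rho^q\diff P\Big)^{1-q/2}\le C\int\rho^q\diff P ,
\]
which yields the upper bound.

For the lower bound, let $f=c\,\rho(x)\,\theta_{x,h(x)/4}$. For small $c$, this function belongs to $\F$. It is supported in $B(x,h(x)/2)$, and $n(h(x)/2)^{2s}P(B(x,h(x)/2))\le1$. So $n\int f^2\diff P\le4^sc^2\le1$, and $\omega_{nP}(x)\ge c\,\rho(x)$. Theorem \ref{thm:minimax}(c) completes the proof. \qed

\appendix

\section{Technical appendix}

\subsection{Proof of Lemma \ref{lem:jets}}

For $|\alpha|\le\ell$, Taylor's formula gives
\begin{equation}\label{taylor}
|\partial^\alpha(f-J_yf)(x)|\le C[f]\,|x-y|^{s-|\alpha|}.
\end{equation}
This contains the first part of (a). It also shows that $J_xf$ is bounded by $\|f\|_\infty+C[f]$ on $B(x,1)$. The second part follows because all norms on $\mathcal P$ are equivalent.

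For (b) and (c), replace $f$ by $z\mapsto r^{-s}f(y+rz)$. This preserves $[f]$, turns the norms at scale $r$ into norms at scale one, and multiplies supremum norms by $r^{-s}\ge1$. We may thus assume that $y=0$ and $r=1$. For $|x|\le4$, we have $|J_0f|_{0,1}\le C|J_0f|_{x,1}$. By \eqref{taylor}, we have $|J_0f-J_xf|_{x,1}\le C[f]$. This proves (b).

By \eqref{taylor}, the derivatives of $f$ up to order $\ell$ are bounded on $B(0,3)$ by $C(|J_0f|_{0,1}+[f])$. Leibniz's rule then bounds the derivatives of $\theta f$ up to order $\ell$, as well as the H\"older quotients of those of order $\ell$ between points of $B(0,3)$. If one point of a pair is outside $B(0,3)$, then either both are outside the support of $\theta$, or they are at distance at least one. In the second case the bound on the derivatives suffices. This proves (c). \qed

\subsection{Proof of Lemma \ref{lem:dual}}

If $f\in\F$ and $\int f^2\diff\nu\le1$, then $f(x)\le\beta_x(w)+\|w\|_{L_2(\nu)}$ for every $w$. For the converse, give $\mathcal E$ the norm whose unit ball is $\F$, and give $\mathcal E\times L_2(\nu)$ the maximum of the two norms. On the subspace of pairs $(f,f)$, the functional $(f,f)\mapsto f(x)$ has norm $\omega_\nu(x)$. By the Hahn--Banach theorem,
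\[
f(x)=\lambda(f)+\int wf\diff\nu\qquad(f\in\mathcal E)
\]
for some $\lambda\in\mathcal E^*$ and $w\in L_2(\nu)$ with $\|\lambda\|+\|w\|_{L_2(\nu)}=\omega_\nu(x)$. Since $\|\lambda\|=\beta_x(w)$, the identity follows. So does the bound on the minimum of the sum of squares.

That sum is continuous and strongly convex in $w$. It therefore has a unique minimizer, which lies in the unit ball by comparison with $w=0$. On this ball, the sum is continuous in $x$ uniformly in $w$, because $\F$ is uniformly Lipschitz. Strong convexity then makes the minimizer continuous in $x$.

The same arguments apply to \eqref{weights} with $\R^n$ in place of $L_2(\nu)$. In that case the objective is jointly continuous in $(x,X_1,\dots,X_n)$, uniformly over $|w|\le1$, which gives the remaining continuity statements. \qed

\subsection{Proof of Lemma \ref{lem:centers}}

The function $r\mapsto nr^{2s}P(B(x,r))$ is nondecreasing and right-continuous. It is at most one for $r\le n^{-1/(2s)}$, so $h\ge n^{-1/(2s)}$. If $|x-y|<r<h(x)$, then $B(y,r-|x-y|)\subset B(x,r)$, so $h(y)\ge r-|x-y|$. Thus $h$ is $1$-Lipschitz. If $x\in U$, right-continuity gives $n\rho(x)^2P(B(x,h(x)))\ge1$.

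Let $U_1=U$. As long as $U_j$ is not empty, choose $z_j\in U_j$ with $h(z_j)\le2\inf_{U_j}h$, and set
\[
V_j=\{z\in U_j:\ |z-z_j|\le4h(z)\},\qquad U_{j+1}=U_j\setminus V_j .
\]
For $i<j$, we have $z_j\in U_i\setminus V_i$. Therefore
\begin{equation}\label{sep}
|z_j-z_i|>4h(z_j)\qquad\text{and}\qquad h(z_i)\le2h(z_j),
\end{equation}
so the balls $B_j$ are disjoint. Each has mass at least $1/n$, and the construction stops after at most $n$ steps. This proves (a) and (c), and it proves (b) on $V_j$.

Suppose that $z\in B_j$ and $h(z)<h(z_j)/2$. Then $z\in U\setminus U_j$, so $z\in V_i$ for some $i<j$. This gives $|z_j-z_i|\le h(z_j)+4h(z)<3h(z_j)$, which contradicts \eqref{sep}. \qed

\subsection{Proof of Proposition \ref{prop:quant}}

Take $Z=\{z_j\}$ from Lemma \ref{lem:centers}. By \eqref{packing} with $q=2$, we have $\#Z/n\le4^s\int h^{2s}\diff P$. Moreover, $1\wedge\dist(\cdot,Z)\le4h$ everywhere. Hence $\Phi_n\le C\int h^{2s}\diff P$.

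Conversely, let $Z$ be any finite set. If $h(x)\le2\dist(x,Z)$, then $h(x)\le2(1\wedge\dist(x,Z))$. Otherwise some $z\in Z$ satisfies $|x-z|<h(x)/2$, and the Lipschitz property gives $h(z)>h(x)/2>|x-z|$. So $x$ lies in the open ball of center $z$ and radius $h(z)$, and $h(x)^{2s}\le4^sh(z)^{2s}$. By the definition of $h$, this open ball has mass at most $1/(nh(z)^{2s})$. Such points $x$ therefore contribute at most $4^s\#Z/n$ to $\int h^{2s}\diff P$. It follows that $\int h^{2s}\diff P\le4^s\Phi_n$. \qed

\end{document}
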